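\documentclass[a4paper,10pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathbf J}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{ethm}{Existence Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\LARGE\bf On the geometric origin of symplectically rigid\\[1mm]
local systems of rank four}
\end{center}
\begin{center}
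Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bogner and Reiter that every
quasi-unipotent $\Sp_4(\CC)$-rigid local system on the punctured projective
line arises from systems of rank one by geometric operations. Their case by
case reduction is replaced by a rank estimate, combined with the fact that the
quadratic middle convolution turns symplectic into orthogonal rigidity.
\end{abstract}

\section{Introduction}

A local system on the complement of a finite subset of $\PP^1$ is \emph{of
geometric origin} if it is the solution sheaf of a factor of a Picard--Fuchs
equation. It is determined by its monodromy tuple, and one would like to
recognize geometric origin from this tuple. Katz \cite{Kat96} achieved this for
quasi-unipotent tuples which are rigid in $\GL_n(\CC)$. He built all of them
from rank one by twists and middle convolutions. A conjecture of Simpson
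\cite{Sim92} predicts geometric origin for rigid tuples in other reductive
groups as well. F{\ae}rgeman \cite{Fae24} has proved this on curves by methods
of the geometric Langlands program. That result does not include a construction
from rank one, and we make no use of it.

For $\Sp_4(\CC)$, the group attached to Calabi--Yau operators of order four,
Bogner and Reiter \cite[Thm.~3.1]{BR13} obtained such a construction. We give a
new proof of their

\begin{ethm}[cf. Theorem \ref{main}]
A quasi-unipotent $\Sp_4(\CC)$-rigid local system can be built from rank one
systems of finite order by tensor products, direct summands, rational pullbacks
and middle convolutions. Hence it is of geometric origin.
\end{ethm}

The only earlier proof of the full statement that we know is the one in
\cite{BR13}. It sorts the tuples into 24 cases by centralizer dimensions, and
excludes or reduces each case separately, partly with the help of the subgroup
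structure of $\Sp_4(\CC)$. From that paper we take the idea of applying the
middle convolution $\MC_{-1}$ and then the exceptional isogenies of the small
orthogonal groups, as well as the use of Scott's inequality on exterior squares.

Our contribution is to make this idea work uniformly. The convolution is
orthogonally rigid, so its spin lifts are rigid without any inspection of their
Jordan forms. A single identity, \eqref{key} below, bounds its rank by six and
also controls its determinant. Only one configuration needs a different
convolution. There we use a pair of middle convolutions preserving
self-duality, as \cite{BR13} does. Such pairs were found by Dettweiler and
Reiter \cite[Section 5]{DR00}. Their interpretation as one convolution with a
self-dual kernel of rank two is due to Simpson, see the account in
\cite{Len26}.

Section two collects the general facts on convolution and proves the transfer
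of rigidity. Section three proves the theorem. In \cite{BR13}, pulling back to
a rational double cover counts as a step of the reduction, and with that
convention our proof ends with section three. The appendix shows that the
inverse step, the descent from the cover, can also be carried out with the
operations listed above.

\section{Rigidity and convolution}

\subsection{Rigidity}

Local systems are complex and live on complements of finite subsets of $\PP^1$,
which we enlarge freely. We write $T_p(F)$ for the local monodromy of $F$ at
$p$, put $d_p(F)=\rk(T_p(F)-1)$, and call $p$ \emph{singular} if $d_p(F)>0$.
The system is \emph{quasi-unipotent} if all eigenvalues of all $T_p(F)$ are
roots of unity. A \emph{twist} is a tensor product with a rank one system of
finite order, and $\J(l)$ is the unipotent Jordan block of size $l$.

Let $H^i(F)=H^i(\PP^1,j_*F)$, where $j$ is the inclusion into $\PP^1$, and let
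$h^i(F)$ be its dimension. The Euler--Poincar\'e formula reads
\begin{equation}\label{EP}
 \chi(F):=2\rk F-\sum_{p\in\PP^1}d_p(F)=h^0(F)-h^1(F)+h^0(F^\vee).
\end{equation}
Dropping $h^1$ gives Scott's inequality \cite{Sco77}. For irreducible $F$ it
yields $\chi(\End F)\le2$, and also $\chi(F)\le0$ unless $F$ is constant. The
groups $H^i$, and hence $\chi$, are unchanged by direct image under a finite
map $\PP^1\to\PP^1$. If $F$ is symplectic, Poincar\'e duality gives a
nondegenerate symmetric form on $H^1(F)$.

\begin{defin}
\begin{enumerate}
\item An irreducible system $F$ is \textbf{linearly rigid} if $\chi(\End F)=2$.
It is \textbf{symplectically rigid} if it is symplectic and $\chi(\Sym^2F)=0$,
and \textbf{orthogonally rigid} if it is orthogonal and $\chi(\Lambda^2F)=0$.
\item The \textbf{constructible} systems form the smallest class which contains
the rank one systems of finite order and is closed under tensor products,
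direct summands, pullbacks by non-constant rational functions, and the middle
convolutions $\MC_\lambda$ for roots of unity $\lambda\ne1$.
\end{enumerate}
\end{defin}

The adjoint representations of $\Sp_n$ and $\Or_n$ are $\Sym^2$ and
$\Lambda^2$. Thus (i) is the usual dimension formula used in \cite{BR13}: for
$\Sp_4(\CC)$ it says that the dimensions of the local conjugacy classes add up
to $20$. The operations in (ii) preserve geometric origin, see
\cite[Chap.~II]{And89} and \cite[Chap.~8]{Kat96}.

\subsection{The middle convolution}

Let $K_\lambda$ be the rank one system on $\CC^\times$ with monodromy $\lambda$
at $0$. For $\lambda\ne1$, the \emph{middle convolution} $\MC_\lambda(F)$ is
the local system with fibre $H^1(F(x)\otimes K_\lambda(z-x))$ at a general
point $z$. We use the following results of Katz \cite[Sections 2.9, 3.3, 5.2
and 6.0]{Kat96}. For a treatment by linear algebra see \cite{DR00}.

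\begin{thm}[Katz]\label{katz}
Let $F$ be irreducible and quasi-unipotent with at least two singular points in
$\CC$. (The last condition is automatic if $\rk F\ge2$.) Let $\lambda\neq1$ be
a root of unity and $G=\MC_\lambda(F)$.
\begin{enumerate}
\item $G$ is irreducible and quasi-unipotent, $\MC_{\lambda^{-1}}(G)\cong F$,
and $\chi(\End G)=\chi(\End F)$.
\item For $p\in\CC$, the restriction of $T_p(G)$ to $\im(T_p(G)-1)$ is
conjugate to $\lambda$ times the restriction of $T_p(F)$ to $\im(T_p(F)-1)$.
In particular, $d_p(G)=d_p(F)$ and $\det T_p(G)=\lambda^{d_p(F)}\det T_p(F)$.
\item If $T_\infty(F)$ is the scalar $\lambda$, then $T_\infty(G)=\lambda^{-1}$
and $\rk F+\rk G=\sum_{p\in\CC}d_p(F)$.
\item If $F$ is linearly rigid, it arises from a rank one system of finite
order by twists and at most $\rk F-1$ middle convolutions with roots of unity.
In particular, it is constructible.
\end{enumerate}
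\end{thm}

The \emph{middle Hadamard product} $F*H$ is the local system with general fibre
$H^1(F(x)\otimes H(z/x))$. Call $H$ \emph{hypergeometric} if it is irreducible,
quasi-unipotent, singular at most at $0,1,\infty$, and $d_1(H)=1$. If such an
$H$ has rank one, with $T_0(H)=a$ and $T_1(H)=\lambda$, then the definitions
give
\begin{equation}\label{had}
 F*H\cong K_a\otimes\MC_\lambda(F\otimes K_{a\lambda}^{-1}).
\end{equation}

\begin{prop}\label{two}
Let $F$ be irreducible and quasi-unipotent of rank at least two, and let $H$ be
hypergeometric of rank two.
\begin{enumerate}
\item If $F$ is constructible, so is $F*H$.
\item If $F$ has at least two singular points in $\CC^\times$, the converse
holds too. In this case $F*H$ is irreducible and quasi-unipotent, and
\[\det T_p(F*H)=(\det T_1(H))^{d_p(F)}\det T_p(F)\qquad(p\in\CC^\times).\]
\end{enumerate}
\end{prop}

\begin{proof}
By Euler's integral representation, $H=H_1*H_2$ with $H_1,H_2$ hypergeometric
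of rank one, cf.~\cite[Chap.~8]{Kat90}. The middle convolution of perverse
sheaves on $\CC^\times$ without Kummer subobjects or quotients is associative
\cite[Section 2.6]{Kat96}, and $H_1$ is invertible for it, with inverse of rank
one. As $\rk F\ge2$, the convolution of $F$ with $H_1$ is therefore irreducible
and not punctual. So $F*H=(F*H_1)*H_2$ holds for local systems. By \eqref{had},
the passage from $F$ to $F*H$ consists of twists by systems $K_a$ and two
middle convolutions. Their parameters have product $T_1(H_1)T_1(H_2)=\det
T_1(H)$. Now apply Theorem \ref{katz}\,(i) and (ii).
\end{proof}

\subsection{The transfer of rigidity}

For $T\in\GL_n(\CC)$ put $\nu(T)=\rk(\Sym^2T-1)-\rk(\Lambda^2T-1)$. This is
additive in direct sums, because the mixed terms of $\Sym^2$ and $\Lambda^2$
agree. On a Jordan block,
\begin{equation}\label{nu}
 \nu(\rho\J(l))=l\quad(\rho\ne\pm1),\qquad\nu(\pm\J(l))=2\lfloor l/2\rfloor.
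\end{equation}
Indeed, in the first case neither square has a fixed vector. In the second they
have $\lceil l/2\rceil$ and $\lfloor l/2\rfloor$ unipotent blocks, by the
Clebsch--Gordan rule.

The next lemma is an instance of the known invariance of the dimension of
orthogonal and symplectic character varieties under self-dual convolutions,
cf.~\cite{Len26}. We include a direct proof.

\begin{lemma}\label{transfer}
Let $V$ be quasi-unipotent and symplectically rigid with $T_\infty(V)=-1$. Then
$M=\MC_{-1}(V)$ is orthogonally rigid.
\end{lemma}

\begin{proof}
$M$ is irreducible, and it is orthogonal by Poincar\'e duality. A block
$\rho\J(l)$ of the restriction of a matrix $T$ to $\im(T-1)$ comes from the
same block of $T$ if $\rho\ne1$, and from $\J(l+1)$ if $\rho=1$. All other
blocks of $T$ are $\J(1)$ and contribute nothing to $\nu(T)$. By \eqref{nu},
the block $\rho\J(l)$ thus contributes
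\[ l\quad(\rho\neq\pm1),\qquad 2\lfloor l/2\rfloor\quad(\rho=-1),\qquad
   2\lceil l/2\rceil\quad(\rho=1).\]
The contributions of $\rho$ and $-\rho$ always add up to $2l$. So Theorem
\ref{katz}\,(ii) gives $\nu(T_p(V))+\nu(T_p(M))=2d_p(V)$ for $p\in\CC$. At
$\infty$ both terms vanish. By Theorem \ref{katz}\,(iii), the sum over all $p$
is $2\rk V+2\rk M$, which means that
\[\chi(\Sym^2V)-\chi(\Lambda^2V)=\chi(\Lambda^2M)-\chi(\Sym^2M).\]
On the other hand, $\chi(\End V)=\chi(\End M)$ reads
\[\chi(\Sym^2V)+\chi(\Lambda^2V)=\chi(\Lambda^2M)+\chi(\Sym^2M).\]
Adding the two equations gives $\chi(\Lambda^2M)=\chi(\Sym^2V)=0$.
\end{proof}

\section{Construction of symplectically rigid systems of rank four}

\begin{thm}\label{main}
Every quasi-unipotent, symplectically rigid local system $V$ of rank four is
constructible, and hence of geometric origin.
\end{thm}

The proof has three steps.

\smallskip
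STEP one: The exceptional isogenies relate orthogonally rigid systems of small
rank to linearly rigid ones.

STEP two: We deal with the one type of local monodromy which can push the rank
of $\MC_{-1}(V)$ above six.

STEP three: To every remaining $V$ we apply $\MC_{-1}$. Step one finishes the
proof unless the rank is five. In rank five, the spin lift is a system that has
already been treated.

\smallskip
To a non-scalar $T\in\Sp_4(\CC)$ we attach the numbers
\[ c=\tfrac12\rk(\Sym^2T-1),\qquad w=\rk(\Lambda^2T-1),\qquad d=\rk(T-1).\]
At least one of $\pm T$ appears in Table 1, and this defines the \emph{type} of
$T$.
\[
\begin{array}{|c|c|c|c||c|c|c|}\hline
\text{type}&\text{Jordan form }(y\ne\pm1)&\dim C_{\GL_4}(T)&\nu&c&w&d\\\hline
\ty t&(\J(2),1,1)&10&2&2&2&1\\
\ty s&(-1,-1,1,1)&8&0&2&4&2\\\hline
\ty k&(y,y^{-1},1,1),\ (-\J(2),1,1)&6&2&3&4&2\\
\ty k&(\J(2),\J(2))&8&4&3&2&2\\
\ty q&(y,y,y^{-1},y^{-1})&8&4&3&2&4\\\hline
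\ty r&\text{one block for each eigenvalue}&4&4&4&4&3\text{ or }4\\\hline
\end{array}
\]
\begin{center}{\bf Table 1:} The five types of non-scalar elements of
$\Sp_4(\CC)$.\end{center}

To verify the table, recall that the blocks of $T$ for $y$ and $y^{-1}$ match,
and that each block $\pm\J(l)$ with $l$ odd has even multiplicity. Suppose that
some eigenvalue has at least two blocks. If it is not $\pm1$, we get type
$\ty q$. Otherwise we may take it to be $1$. Then $T$ is $(\J(2),\J(2))$ or
$(A,1,1)$ with $1\ne A\in\SL_2(\CC)$. The values of $c$ and $w$ follow from
$2c+w=16-\dim C_{\GL_4}(T)$, from $2c-w=\nu$ and from \eqref{nu}.

The \emph{word} of $V$ is the unordered list of the types of its non-scalar
local monodromies. In this section, sums run over these monodromies. Symplectic
rigidity says that
\begin{equation}\label{ten}
 \sum c=10.
\end{equation}
So the word contains either none or exactly two letters from
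$\{\ty k,\ty q\}$. Moreover, $\chi(\End V)=\chi(\Lambda^2V)=12-\sum w$, and
this is at most $2$. By Theorem \ref{katz}\,(iv),
\begin{equation}\label{lin}
 \text{if }\ \sum w\le10,\ \text{ then $V$ is linearly rigid and constructible.}
\end{equation}

\subsection{Orthogonal systems of small rank}

\begin{prop}\label{orth}
Let $M$ be quasi-unipotent and orthogonally rigid of rank $m\in\{1,2,3,4,6\}$.
If $m$ is $4$ or $6$, assume that $\det M$ has at most $6-m$ singular points.
Then $M$ is constructible.
\end{prop}

\begin{proof}
The case $m=1$ is trivial. Since the fundamental group is free, representations
lift along finite coverings of algebraic groups, and the lifts remain
quasi-unipotent. Each lift below is irreducible, since otherwise $M$ would be
reducible. Note that $\det M$ has an even number of singular points.

If $m=3$, then $\Lambda^2M\cong M\otimes\det M=\Sym^2L$ for an $\SL_2$-system
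$L$. If $m=6$, then $M=\Lambda^2L$ for an $\SL_4$-system $L$. In both cases
$\End L=\CC\oplus\Lambda^2M$, so $L$ is linearly rigid. If $m=4$ and $\det M$
is trivial, then $M=L_1\otimes L_2$ for two $\SL_2$-systems, and
$\End L_1\oplus\End L_2=\CC^2\oplus\Lambda^2M$. As $\chi(\End L_i)\le2$, both
are linearly rigid. Theorem \ref{katz}\,(iv) settles these three cases.

In the remaining cases $\det M$ has exactly two singular points. For $m=2$ this
is the equation $\chi(\Lambda^2M)=0$. Thus $\det M$ defines a double cover
$f\colon\PP^1\to\PP^1$. If $m=2$, then $M=f_*N$, where $N$ is quasi-unipotent
of rank one and hence of finite order. If $m=4$, we lift along
\[(\SL_2\times\SL_2)\rtimes\mathbb Z/2\longrightarrow\Or(\CC^2\otimes\CC^2),\]
where $\mathbb Z/2$ interchanges the factors. This exhibits $M$ as the tensor
induction along $f$ of an $\SL_2$-system $L$, with $\Lambda^2M=f_*\Sym^2L$.
Hence $\chi(\Sym^2L)=0$, and $L$ is linearly rigid. So in both cases $f^*M$ is
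a sum or a tensor product of two linearly rigid systems, and $M$ itself is
constructible by Lemma \ref{descent}.
\end{proof}

\subsection{The case of a monodromy of type $\ty q$}

\begin{prop}\label{q}
If the word of $V$ contains $\ty q$ and is not $\ty{qkss}$, then $V$ is
constructible.
\end{prop}

\begin{proof}
By \eqref{ten}, the word is $\ty{qq}$ or $\ty{qk}$ followed by one of $\ty r$,
$\ty{tt}$, $\ty{st}$, $\ty{ss}$. Table 1 gives $\sum w\le10$ except possibly
for $\ty{qqss}$, $\ty{qkst}$ and $\ty{qkss}$. By \eqref{lin} it remains to
consider the first two.

The word $\ty{qqss}$ does not occur. Indeed, let $\eta$ be the rank one system
of order two that is singular at the two points of type $\ty s$. Then
$\chi(\Lambda^2V\otimes\eta)=12-4\cdot2=4$. But $\Lambda^2V\otimes\eta$ is a
self-dual summand of $\Hom(V^\vee,V\otimes\eta)$, so it has $h^0\le1$ by
Schur's lemma. This contradicts \eqref{EP}.

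For the word $\ty{qkst}$, move the points of type $\ty q$ and $\ty s$ to $0$
and $\infty$. Twist by signs so that every $T_p(V)$ with $p\in\CC^\times$ is
trivial or as in Table 1. Let $y^{\pm1}$ be the eigenvalues of $T_0(V)$. Choose
reflections $T_0(H),T_1(H)\in\Or_2(\CC)$ whose product has eigenvalues
$y^{\pm1}$. They define an orthogonal hypergeometric system $H$, and $E=V*H$ is
orthogonal by Poincar\'e duality.

The self-dual system $V(x)\otimes H(z/x)$ has rank $8$. It has no invariants,
since its factors are irreducible of different ranks. It has $d_p=4$ at $0$, at
$\infty$, at $z$ and at the point of type $\ty k$, and $d_p=2$ at the point of
type $\ty t$. By \eqref{EP}, $\rk E=18-16=2$. By Proposition \ref{two}\,(ii),
$E$ is irreducible and quasi-unipotent, and the only singular point of $\det E$
in $\CC^\times$ is the point of type $\ty t$. By parity, $\det E$ has exactly
two singular points in $\PP^1$, so $E$ is orthogonally rigid. Now $E$ is
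constructible by Proposition \ref{orth}, and $V$ by Proposition
\ref{two}\,(ii).
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{q}, we may assume that the word of $V$ is $\ty{qkss}$ or
contains no $\ty q$. Choose a coordinate in which $\infty$ is not singular.
Then twist by signs so that every $T_p(V)$ with $p\in\CC$ is trivial or as in
Table 1. Now $T_\infty(V)=\pm1$.

We can arrange that $T_\infty(V)=-1$. For if $T_\infty(V)=1$, then
$\chi(V)\le0$ gives $\sum d\ge8$. This excludes $\ty{ttttt}$ and $\ty{kktt}$,
so the word contains $\ty s$ or $\ty r$. These two rows of the table are stable
under $T\mapsto-T$, so we may change the sign at such a point and at $\infty$.

Let $M=\MC_{-1}(V)$ and $m=\rk M$. Since $V\cong\MC_{-1}(M)$, it suffices to
construct $M$. By Lemma \ref{transfer}, $M$ is orthogonally rigid. Theorem
\ref{katz}\,(iii) gives $m=\sum d-4$, so by \eqref{ten}
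\begin{equation}\label{key}
 6-m=\sum\,(c-d).
\end{equation}
If $m$ is even, Theorem \ref{katz}\,(ii) and (iii) show that $\det M$ is
singular exactly at the points with $d$ odd.

For the word $\ty{qkss}$ we have $m=6$, and every $d$ is even. For the other
words, each term $c-d$ is $0$ or $1$. It is $1$ for the types $\ty t$ and
$\ty k$, and whenever $d$ is odd. Hence in all cases $m\le6$, and at most $6-m$
points have $d$ odd. If $m\ne5$, Proposition \ref{orth} completes the proof.

If $m=5$, exactly one term in \eqref{key} is nonzero. Then the word contains at
most one $\ty t$. It contains no $\ty k$, since that letter would occur twice.
In particular, we have now proved:
\begin{equation}\label{tt}
 \text{the theorem holds for every system whose word contains at least two
 letters $\ty t$.}
\end{equation}

Let $m=5$. The system $M'=M\otimes\det M$ has monodromy in $\SO_5(\CC)$, so
$\CC\oplus M'=\Lambda^2V'$ for a quasi-unipotent $\Sp_4$-system $V'$. It
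suffices to construct $V'$. A proper nonzero subsystem of $V'$ would give a
nonzero subsystem of $\Lambda^2V'$ which is isotropic for the wedge product.
There is none, since $M'$ is irreducible. So $V'$ is irreducible, and it is
symplectically rigid because $\Sym^2V'\cong\Lambda^2M'\cong\Lambda^2M$.

Where $V$ has type $\ty s$, Theorem \ref{katz}\,(ii) gives
$T_p(M')=T_p(M)=(\J(2),\J(2),1)$. This is the image of a transvection, so $V'$
has type $\ty t$ there. If the word of $V$ contains $\ty s$ at least twice,
$V'$ is therefore constructible by \eqref{tt}. Otherwise \eqref{ten} leaves
only $\ty{rrt}$ and $\ty{rrs}$. For $\ty{rrt}$, criterion \eqref{lin} applies
to $V$. For $\ty{rrs}$ it applies to $V'$, which has at most three non-scalar
local monodromies, one of them of type $\ty t$.
\end{proof}

\appendix
\section{Appendix: Descent from a rational double cover}

Part (i) of the following lemma is the dihedral case of Klein's pullback
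theorem, cf.~\cite{BD79}.

\begin{lemma}\label{descent}
Let $f\colon\PP^1\to\PP^1$ have degree two, and let $M$ be irreducible. Then
$M$ is constructible in each of the following cases.
\begin{enumerate}
\item $M=f_*N$, where $N$ has rank one and finite order.
\item $M$ is the tensor induction along $f$ of a quasi-unipotent, linearly
rigid system $L$ of rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
After M\"obius transformations, $f(x)=x^2$.

(i) The system $N$ is spanned by the branches of $h(x)^{1/n}$ for some rational
function $h$ and some $n$. Put $u=h(x)/h(-x)$. As $M$ is irreducible, $n\ge2$
and $u$ is not constant. Write $u+u^{-1}=\varphi(x^2)$ and
$h(x)h(-x)=\psi(x^2)$ with rational functions $\varphi,\psi$. Up to constants,
\[h(\pm x)^{1/n}=\psi(x^2)^{1/(2n)}\,u^{\pm1/(2n)}.\]
So $M$ is a twist of $\varphi^*D$, where $D$ is spanned by $u^{\pm1/(2n)}$ on
the line with coordinate $u+u^{-1}$. The system $D$ is irreducible of rank two,
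has finite monodromy, and is singular only at $\pm2$ and $\infty$. Hence it is
linearly rigid and constructible.

(ii) A twist of $L$ changes $M$ by a twist. By Theorem \ref{katz}\,(iv) and
\eqref{had}, we may therefore assume that $L=N*H$, where $N$ has rank one and
finite order, and $H$ is hypergeometric of rank one. Then $f_*H$ is
hypergeometric of rank two. The projection formula gives, naturally in $v$,
\[(f_*N*f_*H)_v=H^1\bigl(N(x)\otimes(f_*H)(v/x^2)\bigr)
 =\bigoplus_{z^2=v}H^1\bigl(N(x)\otimes H(z/x)\bigr)=(f_*L)_v.\]
If $f_*N$ were reducible, then $N$, and with it $L$, would be invariant under
$x\mapsto-x$. Then $L=f^*L_0$ for some $L_0$, and $M$ would contain
$\Sym^2L_0$. So $f_*N$ is irreducible. By (i) and Proposition \ref{two}\,(i),
$f_*L$ is constructible. Finally, $\Sym^2(f_*L)=f_*(\Sym^2L)\oplus M$.
\end{proof}

\end{document}
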